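\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The sharp dynamical Morgan principle]{The sharp Morgan uncertainty principle for electromagnetic Schr\"odinger evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p\le 2$ and $1/p+1/q=1$. Suppose that a solution of an electromagnetic Schr\"odinger equation on $\R^n$ decays like $e^{-\alpha^p|x|^p/p}$ at time $0$ and like $e^{-\beta^q|x|^q/q}$ at time $T$. We prove that it vanishes if $2T\alpha\beta>\sin(\pi/p)$. This holds in every dimension, and the only structural condition on the magnetic field is $|x^tB|=o(|x|)$. The threshold is exact: at equality there are nonzero solutions with a real, smooth, compactly supported potential. For $p<2$ it is strictly larger than Morgan's threshold for the free equation. If $|x^tB|\le b|x|+o(|x|)$ and $bT<\pi$, uniqueness holds with $T$ replaced by $\sin(bT)/b$.
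\end{abstract}

\maketitle

\section{Introduction}

Let $1<p\le2$, $1/p+1/q=1$ and $\alpha,\beta>0$. We consider solutions $u\in C([0,T];L^2(\R^n))$ of
\begin{equation}\label{eq}
i\partial_tu+\Delta_Au=\big(W(x)+V(x,t)\big)u,\qquad \Delta_A=(\nabla-iA(x))^2,
\end{equation}
such that
\begin{equation}\label{decay}
e^{\alpha^p|x|^p/p}\,u(0)\in L^2(\R^n),\qquad e^{\beta^q|x|^q/q}\,u(T)\in L^2(\R^n).
\end{equation}
The problem is to decide how large $\alpha\beta$ must be to force $u\equiv0$. Write $B_{jk}=\partial_jA_k-\partial_kA_j$ and $\Psi=x^tB$, that is, $\Psi_k=\sum_jx_jB_{jk}$, in the sense of distributions. Our hypotheses are the following.
\begin{itemize}
\item[(A$_b$)] $A\in L^4_{\rm loc}(\R^n;\R^n)$, $\operatorname{div}A\in L^2_{\rm loc}$, $\Psi\in L^\infty_{\rm loc}$, and $|\Psi(x)|\le b|x|+o(|x|)$ as $|x|\to\infty$.
\item[(V)] $W$ is real and bounded, $V$ is complex and bounded, and
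\[
\lim_{R\to\infty}\int_0^T\|V(t)\|_{L^\infty(|x|>R)}\,dt=0 .
\]
\end{itemize}
Under the first two conditions in (A$_b$), $\Delta_A$ is essentially self-adjoint on $C_c^\infty(\R^n)$ \cite{LS}. So solutions in the sense of distributions and in the sense of Duhamel's formula coincide.

\subsection{Previous results}
For the free equation and $p<2$, Morgan's theorem \cite{M}, in the form of Bonami, Demange and Jaming \cite[Theorem 1.4]{BDJ}, gives $u\equiv0$ if
\begin{equation}\label{free}
2T\alpha\beta>|\cos(p\pi/2)|^{1/p}.
\end{equation}
For $p<2$, $T=1$, $A=0$, $W=0$ and $V$ as in (V), Escauriaza, Kenig, Ponce and Vega \cite{EKPV11} proved that $u\equiv0$ if $\alpha\beta>N_p$, with an unspecified constant $N_p$. Huang and Wang \cite[Theorem 1.1]{HW} extended this to magnetic potentials, again with an unspecified $N_p$. They require $n\ge3$, $x^tB\in L^\infty$, the degeneracy condition $e_1^tB\equiv0$, and bounds on $A$ and $\partial_jA_j$ in the Cronstr\"om gauge. To our knowledge these are the best results for $1<p<2$.

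More is known in the Hardy case $p=2$. For $A=0$ the sharp condition is $2T\alpha\beta>1$ \cite{EKPV10}. It cannot be relaxed to equality, as shown in \cite{EKPV10} with a complex potential and by Fu and Sun \cite{FS} with a real, compactly supported one. Improving \cite{BFGRV}, Cassano and Fanelli \cite{CF} obtained the same condition when $n\ge3$, $x^tB\in L^\infty$ and $e^tB\equiv0$ for a fixed unit vector $e$. They treated uniform fields in \cite{CF2}. Fanelli, Song, Wang, Zheng and Zhou \cite{FSWZZ}, who also allow variable metrics, replaced the degeneracy condition by smallness of $\|e_1^tB\|_\infty$. For the flat metric, $T=1$ and $\alpha=\beta$, their condition is $\alpha\beta>1+C\|e_1^tB\|_\infty$.

\subsection{New results}
Put $T_b=\sin(bT)/b$, with $T_0=T$.

\begin{theorem}\label{main}
Let $n\ge1$, $1<p\le2$ and $0\le bT<\pi$. Assume {\rm(A$_b$)} and {\rm(V)}. If $u\in C([0,T];L^2)$ satisfies \eqref{eq} and \eqref{decay}, and
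\begin{equation}\label{threshold}
2T_b\,\alpha\beta>\sin(\pi/p),
\end{equation}
then $u\equiv0$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $1<p\le 2$. Suppose either that $n\ge1$, $b=0$ and $A=0$, or that $n$ is even, $0<bT<\pi$ and $A=\frac b2(-x_2,x_1,\dots,-x_n,x_{n-1})$. In both cases $|\Psi|=b|x|$. If
\[
2T_b\,\alpha\beta\le\sin(\pi/p),
\]
then there are a real $V\in C^\infty(\R^n\times[0,T])$ and a nonzero $u\in C^\infty([0,T];\mathcal S(\R^n))$ satisfying \eqref{eq}, with $W=0$, and \eqref{decay}. The support of $V$ in $x$ can be placed in any given ball about the origin.
\end{theorem}

These theorems improve the earlier results in three ways.
\begin{enumerate}
\item In the Cronstr\"om gauge, the hypotheses of \cite{HW} make $A$, $\operatorname{div}A$ and $\Psi$ bounded, so (A$_0$) holds. Hence the optimal constant in the theorems of \cite{EKPV11} and \cite{HW} is
\[
N_p=\tfrac12\sin(\pi/p)
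\]
in every dimension, and uniqueness fails at $\alpha\beta=N_p$.
\item The conditions $n\ge3$, $e_1^tB=0$ and $x^tB\in L^\infty$ are removed. For $A\in C^1$, every field tending to zero at infinity satisfies (A$_0$), and every bounded field satisfies (A$_b$) for some $b$. This generality is new also for $p=2$.
\item For $p<2$ the free threshold \eqref{free} does not survive the addition of a potential, in contrast with the Hardy case. Indeed, the logarithmic derivative of $\sin^{p-1}\omega\,\sin((p-1)\omega)$ is strictly decreasing on $(0,\pi)$ and vanishes at $\pi/p$. Comparing the values at $\pi/2$ and $\pi/p$ gives $|\cos(p\pi/2)|^{1/p}<\sin(\pi/p)$.
\end{enumerate}
We do not claim that \eqref{threshold} is optimal when $b>0$ and $n$ is odd.

\begin{corollary}
Assume {\rm(A$_b$)}, $bT<\pi$ and \eqref{threshold}. Let $F:\C\to\C$ be $C^1$ in the real sense, with $F(0)=0$ and $dF(0)=0$. Let $u_1,u_2\in C([0,T];H^k(\R^n))$, $k>n/2$, solve $i\partial_tu+\Delta_Au=F(u)$. If $u_1-u_2$ satisfies \eqref{decay}, then $u_1\equiv u_2$.
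\end{corollary}

\begin{proof}
The sets $\{u_j(t):0\le t\le T\}$ are compact in $C_0(\R^n)$. So $V=(F(u_1)-F(u_2))/(u_1-u_2)$, set to $0$ where $u_1=u_2$, is bounded and tends to $0$ as $|x|\to\infty$, uniformly in $t$. Apply Theorem \ref{main} to $u_1-u_2$.
\end{proof}

\subsection{Method}
All our weights are radial, so the magnetic field enters only through $\Psi$. Section \ref{s:decay} shows that $u(t)$ has all exponential moments. This replaces the estimate of Kenig, Ponce and Vega \cite{KPV} for the weights $e^{\lambda\cdot x}$.

The main step is Section \ref{s:MA}. There $\log\|e^{\lambda|x|}u(t)\|$ is viewed as a function on a quadrant, with $(\lambda,t)$ as polar-type coordinates. We strengthen the logarithmic convexity of \cite{EKPV08} to a Monge--Amp\`ere inequality: by Heisenberg's inequality, a scaling limit $U$ of this function satisfies $\det\nabla^2U\ge4T_b^2$. A partial Legendre transform, a classical device for the Monge--Amp\`ere equation, turns $U$ into a subharmonic function. The Phragm\'en--Lindel\"of principle then finishes the proof in Section \ref{s:PL}.

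The number $\sin(\pi/p)$ is the constant in Nazarov's one-sided version of Morgan's theorem \cite{N}, where decay is assumed only on half-lines. We do not use that result, but it explains ours. A potential near the origin can close up a free wave on a half-line into a radial solution on $\R^n$, as we show in Section \ref{s:ex}.

\section{Preliminaries}\label{s:prelim}

In Sections \ref{s:prelim}--\ref{s:PL} we assume the hypotheses of Theorem \ref{main} and suppose that $u\not\equiv0$. Norms and inner products are those of $L^2(\R^n)$. By Gronwall's inequality, $0<c\le\|u(t)\|\le C$ on $[0,T]$. Multiplying $u$ by $e^{-it\|W\|_\infty}$, we may assume $W\ge0$. Since \eqref{threshold} is strict, we may increase $b$ slightly and then choose $L\ge1$ so that
\begin{equation}\label{Psi}
0<bT<\pi,\qquad |\Psi|\le b\rho,\qquad\text{where }\rho=(L^2+|x|^2)^{1/2}.
\end{equation}

Put $D=\nabla-iA$, $H=-\Delta_A$, $\cH=H+W$ and $r=|x|$. Let $D_rf$ and $D_\perp f$ be the radial and tangential parts of $Df$. A dot denotes $d/dt$, and a prime on a function of $\rho$ denotes $d/d\rho$.

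A \emph{weight} is a positive $C^1$ function $w$ with $|\nabla w|\le Kw$ for some $K$. The class $\cW_K$ consists of the weights that are functions of $\rho$ with $\rho|w'|\le Kw$. If $f$ is in the domain of $H$, pairing $Hf$ with $\min(w,N)^2f$ and letting $N\to\infty$ gives
\begin{equation}\label{interp}
\|wDf\|^2\le2\|wf\|\,\|wHf\|+4K^2\|wf\|^2 .
\end{equation}

\subsection{The virial identity}
For a smooth real radial function $g$ put
\[
\Gamma_g=i[H,g]=-i(2\nabla g\cdot D+\Delta g),\qquad Q_g(f)=2\Re(\Gamma_gf,-iHf).
\]

\begin{lemma}\label{virial}
Let $w$ be a weight, and suppose that $|\nabla^lg|\le Cw^2/\rho$ for $1\le l\le4$. If $f$ is in the domain of $H$ and $wf,wHf\in L^2$, then
\[
Q_g(f)=\int4g_{rr}|D_rf|^2+\frac{g_r}{r}\big(|2D_\perp f+i\Psi f|^2-|\Psi f|^2\big)-\Delta^2g\,|f|^2\,dx .
\]
\end{lemma}

\begin{proof}
For smooth $A$ and $f\in C_c^\infty$, the relation $[D_j,D_k]=-iB_{jk}$ and integration by parts give the magnetic virial identity of \cite{FV}:
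\[
Q_g(f)=4\int\nabla^2g\,Df\cdot\overline{Df}-\int\Delta^2g\,|f|^2+4\Im\int\bar f\,(\nabla g)^tB\cdot Df .
\]
This is the assertion, because $(\nabla g)^tB=(g_r/r)\Psi$ and $x\cdot\Psi=0$.

For general $A$, let $A^\eps=A*\varphi_\eps$ be a mollification. Its field $B^\eps$ satisfies
\[
(x^tB^\eps)_k=\Psi_k*\varphi_\eps+\sum_j\big(A_k*\partial_j(x_j\varphi_\eps)-A_j*\partial_k(x_j\varphi_\eps)\big).
\]
The kernels in the sum are $L^1$-normalized dilates of test functions of mean zero. Hence $x^tB^\eps\to\Psi$ in $L^4_{\rm loc}$. Also $A^\eps\to A$ in $L^4_{\rm loc}$ and $\operatorname{div}A^\eps\to\operatorname{div}A$ in $L^2_{\rm loc}$, so the identity holds for $f\in C_c^\infty$. As $C_c^\infty$ is a core, it holds for compactly supported $f$ in the domain of $H$. Finally apply it to $\chi(x/R)f$, with $\chi$ a cutoff, and let $R\to\infty$, using \eqref{Psi} and \eqref{interp}.
\end{proof}

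Let $g$ be a function of $\rho$ with $g'\ge0$. Then $g_r/r=g'/\rho$ and $g_{rr}=\frac{r^2}{\rho^2}g''+\frac{L^2}{\rho^2}\frac{g'}\rho$. Dropping the square in Lemma \ref{virial}, or using $|2y+z|^2\ge2|y|^2-|z|^2$, we get respectively
\begin{align}
Q_g(f)&\ge\int4g''|\nabla\rho\cdot Df|^2-(b^2\rho g'+\Delta^2g)|f|^2,\label{Q1}\\
Q_g(f)&\ge\int\min(4g'',2g'/\rho)\,|Df|^2-(2b^2\rho g'+\Delta^2g)|f|^2.\label{Q2}
\end{align}

Let $w\ge1$ be a weight. Call a solution of $\dot v=-iHv+G$ \emph{$w$-regular} if $wv,wHv\in C([0,T];L^2)$ and $wG\in L^\infty([0,T];L^2)$. Then $wv$ is Lipschitz in $t$, and $wDv$ is continuous by \eqref{interp}. So, for $g$ as in Lemma \ref{virial}, the symmetry of $g$ and $\Gamma_g$ gives
\begin{equation}\label{deriv}
\frac d{dt}(gv,v)=(\Gamma_gv,v)+2\Re(gv,G),\qquad
\frac d{dt}(\Gamma_gv,v)=Q_g(v)+2\Re(\Gamma_gv,G),
\end{equation}
where in the first formula we also assume $|g|\le Cw^2$. The functions being differentiated are Lipschitz.

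\subsection{Spectral multipliers}

\begin{lemma}\label{mult}
Let $\psi$ be an even Schwartz function and $0<h\le1$. Suppose that $w\in\cW_K$, or that $|\nabla w|\le Kw$ and $\hat\psi$ has compact support. If $f,wf\in L^2$, then
\[
\|w\,\psi(h\sqrt\cH)f-\psi(h\sqrt\cH)(wf)\|\le C_{\psi,K}\,h\,\|wf\| .
\]
\end{lemma}

\begin{proof}
The operator $C_s=\cos(s\sqrt\cH)$ is a contraction. It enlarges supports by at most $|s|$, by the usual argument with the energy density $|f_s|^2+|Df|^2+W|f|^2$. Tile $\R^n$ by cubes $\mathcal Q$ of diameter $|s|$ and centre $x_{\mathcal Q}$, and put $\tilde w=w/w(x_{\mathcal Q})$. For $\varphi$ supported in $\mathcal Q$,
\[
(wC_sw^{-1}-C_s)\varphi=(\tilde w-1)C_s\tilde w^{-1}\varphi+C_s(\tilde w^{-1}-1)\varphi .
\]
This function is supported in the ball $|x-x_{\mathcal Q}|\le2|s|$, and these balls have bounded overlap. Hence
\[
\|wC_sw^{-1}-C_s\|\le C_n\,d(s)(1+d(s)),\qquad d(s)=\sup_{|x-y|\le2|s|}\Big|\frac{w(x)}{w(y)}-1\Big| .
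\]
We have $d(s)\le(1+2|s|)^K-1$ in the first case and $d(s)\le e^{2K|s|}-1$ in the second. Now use $\psi(h\sqrt\cH)=\frac1{2\pi}\int\hat\psi(s)C_{hs}\,ds$.
\end{proof}

We need three consequences of this lemma.

\emph{Square function.} Choose real even $\psi_0\in C_c^\infty(\R)$ and $\psi_1\in C_c^\infty(\R\setminus\{0\})$ such that $P_0=\psi_0(\sqrt\cH)$ and $P_j=\psi_1(2^{-j}\sqrt\cH)$, $j\ge1$, satisfy $\sum_jP_j^2=1$. If $w\in\cW_K$ and $w^{\pm1}$ are bounded, then
\begin{equation}\label{LP}
C_K^{-1}\|wf\|^2\le\sum_j\|wP_jf\|^2\le C_K\|wf\|^2 .
\end{equation}
The upper bound follows from $\|wP_jf\|\le\|P_j(wf)\|+C2^{-j}\|wf\|$. The lower bound follows by duality from the upper bound for $w^{-1}$.

\emph{Bernstein inequalities.} Let $v=P_jf$ and $h=2^{-j}$, and let $w\in\cW_K$ be bounded. Then
\begin{equation}\label{Bern}
h\|wDv\|\le C_K\|wv\|\quad(j\ge0),\qquad\|wv\|\le C_Kh\|wDv\|\quad(j\ge j_K).
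\end{equation}
For the first, write $h^2\cH v=\psi(h\sqrt\cH)v$ with a fixed even $\psi\in C_c^\infty$. Then $h^2\|wHv\|\le C\|wv\|$, and \eqref{interp} applies. For the second, take an even $\psi\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ on the support of $\psi_1$. Then
\[
\|wv\|\le\|\psi(h\sqrt\cH)(wv)\|+Ch\|wv\|\le Ch\|\sqrt\cH(wv)\|+Ch\|wv\|\le Ch\|wDv\|+Ch\|wv\|,
\]
and the last term is absorbed when $h$ is small.

\emph{Regularization.} Fix an even $\psi$ with $\hat\psi\in C_c^\infty$ and $|\psi|\le\psi(0)=1$. Put $u_\eps=\psi(\eps\sqrt\cH)u$, so that
\[
\dot u_\eps=-iHu_\eps+G_\eps,\qquad G_\eps=-iWu_\eps-i\psi(\eps\sqrt\cH)(Vu).
\]
Let $w\ge1$ be a weight with $wu\in C([0,T];L^2)$. Lemma \ref{mult}, applied to $\psi(s)$ and $s^2\psi(s)$, shows that $u_\eps$ is $w$-regular for $0<\eps\le1$ and that $wu_\eps\to wu$ in $C([0,T];L^2)$. Since $\|wu(t)\|\ge c$, for small $\eps$ we have
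\begin{equation}\label{reg}
\tfrac12\|wu(t)\|\le\|wu_\eps(t)\|\le2\|wu(t)\|,\qquad\|wG_\eps(t)\|\le M_0\|wu_\eps(t)\|,
\end{equation}
where $M_0=\|W\|_\infty+2\|V\|_\infty$. One $\eps$ serves for a whole family of weights, provided they have a common $K$ and the functions $wu(t)$ lie in a compact subset of $L^2$.

\section{Decay at intermediate times}\label{s:decay}

\begin{proposition}\label{expo}
$e^{\lambda|x|}u\in C([0,T];L^2)$ for every $\lambda>0$.
\end{proposition}

We use the following elementary fact. Let $I\ge0$ and $N$ be Lipschitz functions on $[0,T]$, and let $\zeta\ge0$ be integrable. Then
\begin{equation}\label{ODE}
\dot N\ge-\zeta,\quad|\dot I-N|\le aI+\zeta\quad\Longrightarrow\quad\sup I\le C_{a,T}\Big(I(0)+I(T)+\int_0^T\zeta\Big).
\end{equation}
Indeed, if $N(t)\le0$, then $N\le\int\zeta$ on $[0,t]$, and we apply Gronwall's inequality from time $0$. If $N(t)>0$, then $N\ge-\int\zeta$ on $[t,T]$, and we apply it from time $T$.

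Fix $b_1\in(b,\pi/T)$ and put
\[
\mu(t)=\cos\big(b_1(t-T/2)\big),\qquad\gamma=-\dot\mu/\mu,\qquad c_1=(b_1^2-b^2)/2 .
\]
Then $\mu\ge c>0$ on $[0,T]$ and $\dot\gamma=b_1^2+\gamma^2$.

\begin{lemma}\label{convex}
For each $c_0\ge0$ there is $K_0$ such that the following holds for $K\ge K_0$. Let $M>0$ be a smooth function of $\rho$ such that $\ell=\rho M'/M$ takes values in $[0,K]$. Let $\Omega\subset\R^n$ be a set on which $\ell\ge K-c_0$ and $\rho\ell'\ge-c_0$. Let $v$ be $w$-regular, where $M\le Cw^2$ and $g=M$ is as in Lemma \ref{virial}. Put
\[
I=\mu^{-K}(Mv,v),\qquad N=K\gamma I+\mu^{-K}(\Gamma_Mv,v),\qquad e_M=\frac{|\Delta^2M|}{M}+\frac{|\Delta M|^2}{M^2}.
\]
Then $\dot I=N+2\mu^{-K}\Re(Mv,G)$ and
\begin{equation}\label{Ndot}
\mu^K\dot N\ge\int(c_1K-e_M)M|v|^2-3\int M|G|^2-4\int_{\Omega^c}\frac{|\ell-\rho\ell'|}{\rho^2}M|Dv|^2 .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{deriv} we get the formula for $\dot I$, and
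\[
\mu^K\dot N=(K\dot\gamma+K^2\gamma^2)(Mv,v)+2K\gamma(\Gamma_Mv,v)+Q_M(v)+2\Re(K\gamma Mv+\Gamma_Mv,G).
\]
Put $Z_0=-2i\rho^{-1}\nabla\rho\cdot Dv$ and $Z=K\gamma v+\ell Z_0$. Then $\Gamma_Mv=M\ell Z_0-i(\Delta M)v$. Also $\rho^2M''=(\ell^2-\ell+\rho\ell')M$. By \eqref{Q1} and $\ell\le K$,
\begin{align*}
\mu^K\dot N\ge{}&\int M\Big(|Z|^2-(\ell-\rho\ell')|Z_0|^2+K(\gamma^2+2c_1)|v|^2-2|Z||G|\Big)\\
&-\int|\Delta^2M||v|^2-2\int|\Delta M||v||G| .
\end{align*}
On $\Omega$, for large $K$,
\[
(\ell-\rho\ell')|Z_0|^2\le\frac{K+c_0}{(K-c_0)^2}|Z-K\gamma v|^2\le\tfrac12|Z|^2+K(\gamma^2+c_1)|v|^2 .
\]
Here we used $|y+z|^2\le(1+K^{1/2})|y|^2+(1+K^{-1/2})|z|^2$ and the boundedness of $\gamma$. On $\Omega^c$ use $|Z_0|\le2|Dv|/\rho$. Finally, $2|Z||G|\le\frac12|Z|^2+2|G|^2$ and $2|\Delta M||v||G|\le|\Delta M|^2|v|^2/M+M|G|^2$.
\end{proof}

At this stage $u$ is only known to be in $L^2$, so we first need an estimate with bounded weights.

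\begin{lemma}\label{poly}
Let $k\ge1$, $0<\tau\le1$, $w=(\rho/(1+\tau\rho))^k$ and $F=-iVu$. Then, with $C$ independent of $\tau$,
\[
\sup_t\|wu(t)\|^2\le C\Big(\|wu(0)\|^2+\|wu(T)\|^2+\int_0^T\|wF\|^2dt\Big).
\]
\end{lemma}

\begin{proof}
Let $v=P_ju$, $F_j=P_jF$ and $h=2^{-j}$. Then $v$ is $1$-regular, with $G=F_j-iWv$. Put
\[
S=\sup_t\|wv\|^2<\infty,\qquad\cE=\|wv(0)\|^2+\|wv(T)\|^2+\int_0^T\|wF_j\|^2dt .
\]
By \eqref{LP} it suffices to prove $S\le C\cE$. All constants below are independent of $j$ and $\tau$. Put
\[
m=w^2,\qquad s=h\rho,\qquad\vartheta=\frac{s}{1+s},\qquad\text{and note that}\quad m'=\frac{2km}{\rho(1+\tau\rho)} .
\]
Since $w\ge2^{-k}$ and $W$ is real, $\sup_t\|v\|^2\le C\cE$.

\emph{Step 1: the region $h\rho\gtrsim1$.} We claim that for every $\eps>0$,
\begin{equation}\label{far}
\sup_t\int m\vartheta|v|^2\le\eps S+C_\eps\cE .
\end{equation}
Let $\Theta$ be smooth, concave and nondecreasing, with $\Theta(y)=y$ on $[0,1]$ and $\Theta$ constant on $[2,\infty)$. Apply Lemma \ref{convex} with
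\[
M=m\,\Theta(s/\Lambda)^{K-2k},\qquad\Omega=\{s\le\Lambda\},\qquad c_0=2k .
\]
Here $K>\max(K_0,2k)$ is fixed so that $c_1K\ge6\|W\|_\infty^2+2$. Uniformly in $\Lambda$ we have $M\le Cm$, $|\ell-\rho\ell'|\le C$ and $e_M\le C\rho^{-4}$. In particular $e_MM\le M+C$. By \eqref{Bern}, the last term of \eqref{Ndot} has modulus at most $C\Lambda^{-2}\int M|v|^2$. Fix $\Lambda$ so that $C\Lambda^{-2}\le1$. Then
\[
\dot N\ge-C(\|v\|^2+\|wF_j\|^2),\qquad|\dot I-N|\le I+C\|wF_j\|^2 .
\]
So \eqref{ODE} gives $\sup_t\int M|v|^2\le C\cE$. Since $m\vartheta\le\eps m+C_\eps M$, \eqref{far} follows.

\emph{Step 2: a Morawetz estimate.} For a constant $a\ge1$ to be chosen, let
\[
\chi=\frac{1+as}{1+s^2},\qquad g'=hm\chi,\qquad J=(\Gamma_gv,v).
\]
In this step, constants depend on $a$ only where indicated. The square roots of $m$, $m\vartheta$, $m\chi$ and $m'\chi$ are bounded and belong to $\cW_{k+2}$. So both inequalities in \eqref{Bern} apply to them when $j\ge j_0:=j_{k+2}$.

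Both $d\chi/ds$ and $\chi/s$ are at least $a-C_a\vartheta$, and $m/\rho\ge m'/(2k)$. Therefore
\[
\min(4g'',2g'/\rho)\ge\frac{h}{2k}m'\chi+h^2m(a-C_a\vartheta).
\]
We also have
\[
\rho g'+|\Delta^2g|\le C_am\vartheta,\qquad\chi\le1+C_a\vartheta,\qquad|\Gamma_gv|\le Chm\chi(|Dv|+|v|).
\]
By \eqref{Bern} it follows that $\|w^{-1}\Gamma_gv\|\le C_a\|wv\|$, hence $|J|\le C_a\|wv\|^2$, and that
\[
|(\Gamma_gv,Wv)|\le C\int m\chi|v|^2\le C\|wv\|^2+C_a\int m\vartheta|v|^2 .
\]
Now \eqref{deriv}, \eqref{Q2} and \eqref{Bern} give, for $j\ge j_0$,
\[
\dot J\ge\frac h{2k}\int m'\chi|Dv|^2+(ca-C)\|wv\|^2-C_a\int m\vartheta|v|^2-C_a\|wv\|\|wF_j\| .
\]
Fix $a$ with $ca\ge C$ and integrate in time:
\begin{equation}\label{Mor}
h\int_0^T\!\!\int m'\chi|Dv|^2\le C\Big(\cE+\sqrt{S\cE}+\sup_t\int m\vartheta|v|^2\Big).
\end{equation}

\emph{Step 3: the flux.} By \eqref{deriv},
\[
\Big|\frac d{dt}\|wv\|^2\Big|\le2\int m'|v||Dv|+2\|wv\|\|wF_j\| .
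\]
If $j<j_0$, the integral is at most $C\|wv\|^2$ by \eqref{Bern}, and Gronwall's inequality gives $S\le C\cE$. Let $j\ge j_0$. Since $1-\chi\le s^2/(1+s^2)$, we have $m'\le m'\chi+Chm\vartheta$. By \eqref{Bern},
\[
\int m'|v||Dv|\le Ch\int m'\chi|Dv|^2+C\int m\vartheta|v|^2 .
\]
With \eqref{Mor} and \eqref{far} this gives $S\le C\eps S+C\sqrt{S\cE}+C_\eps\cE$. Taking $\eps$ small finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expo}]
In Lemma \ref{poly},
\[
\int_0^T\|wF\|^2dt\le C_{R,k}+\|V\|_\infty\int_0^T\|V(t)\|_{L^\infty(|x|>R)}dt\;\sup_t\|wu\|^2 .
\]
By (V), the last term can be absorbed when $R$ is large. Letting $\tau\to0$, we find that $\|\rho^ku(t)\|$ is bounded for every $k$. By interpolation, $\rho^ku\in C([0,T];L^2)$ for every $k$.

Next apply Lemma \ref{convex} with $M=\rho^K$, $\Omega=\R^n$, $c_0=0$ and $v=u_\eps$, where $\eps$ is such that \eqref{reg} holds for $w=\rho^{K/2}$. Constants are now independent of $K$. We have $e_M\le CK^4\rho^{-4}$. So for large $K$, the function $c_1K-e_M-3M_0^2$ is negative only where $\rho\le CK^{3/4}$. Hence
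\[
\dot N\ge-(CK^{3/4})^K,\qquad|\dot I-N|\le2M_0I .
\]
By \eqref{decay}, \eqref{reg} and $q\ge p$, we have $I(0)+I(T)\le(CK^{1/p})^K$. Thus \eqref{ODE} yields, for large $K$,
\[
\sup_t\int\rho^K|u|^2\le(CK^{\theta})^K,\qquad\theta=\max(3/4,1/p)<1 .
\]
Summing the exponential series, $\sup_t\int e^{2\lambda\rho}|u|^2<\infty$ for every $\lambda$. Continuity in $t$ again follows by interpolation.
\end{proof}

\section{A Monge--Amp\`ere inequality}\label{s:MA}

\begin{proposition}\label{MA}
There is a convex function $U$ on $(0,\infty)^2$ with the following properties. For all $\nu,\tilde\nu\in\R^2$,
\begin{equation}\label{MA1}
\partial_\nu^2U+\partial_{\tilde\nu}^2U\ge4T_b\,|\det(\nu,\tilde\nu)|
\end{equation}
in the sense of distributions. For all $0<\theta<1$,
\begin{equation}\label{MA2}
0\le U(z_1,z_2)\le\frac\theta q\Big(\frac{z_1}{\theta\alpha}\Big)^q+\frac{1-\theta}p\Big(\frac{z_2}{(1-\theta)\beta}\Big)^p .
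\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: exponential moments.} The set $\{u(t)\}$ is compact in $L^2\setminus\{0\}$. So there is $\delta>0$ with $\inf_t\|u(t)\|_{L^2(r>2\delta)}>0$. Let $\sigma\ge0$ be a smooth convex radial function with $\sigma=r$ for $r\ge\delta$. Then $\sigma\le\delta$ for $r\le\delta$. Write $\Gamma=\Gamma_\sigma$.

Let $R$ be large. By Proposition \ref{expo} we can choose $\eps=\eps(R)$ so that \eqref{reg} holds for all the weights $e^{\lambda\sigma}$ with $1\le\lambda\le R$. The function $v=u_\eps$ is regular for every exponential weight, which justifies the calculations below. We work in the range $1\le\lambda\le R$, and constants are independent of $R$. Define
\[
\Phi(\lambda,t)=\log\|e^{\lambda\sigma}v(t)\|,\qquad f=e^{\lambda\sigma-\Phi}v,\qquad G_0=e^{\lambda\sigma-\Phi}G_\eps .
\]
Thus $\|f\|=1$ and $\|G_0\|\le M_0$. By the choice of $\delta$, and by \eqref{decay} and Young's inequality,
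\begin{equation}\label{bdry}
\Phi\ge2\delta\lambda-C,\qquad\Phi(\lambda,0)\le\frac{\lambda^q}{q\alpha^q}+C\lambda,\qquad\Phi(\lambda,T)\le\frac{\lambda^p}{p\beta^p}+C\lambda .
\end{equation}
Put
\[
X=(\sigma f,f),\quad Y=(\Gamma f,f),\quad E=\Re(G_0,f),\quad\xi=(\sigma-X)f,\quad\eta=(\Gamma-Y)f .
\]
The functions $\Phi,X,Y$ are Lipschitz in $(\lambda,t)$. Also $|E|\le M_0$, and $\xi,\eta$ are orthogonal to $f$. Since $e^{\lambda\sigma}He^{-\lambda\sigma}=H+i\lambda\Gamma-\lambda^2|\nabla\sigma|^2$, we have
\[
\Phi_\lambda=X,\qquad\Phi_t=\lambda Y+E,\qquad f_\lambda=\xi,\qquad f_t=-iHf+i\lambda^2|\nabla\sigma|^2f+\lambda\eta+G_0-Ef .
\]

For a smooth real function $a$ with bounded gradient, integration by parts gives
\[
\Re(\Gamma f,iaf)=\int\nabla\sigma\cdot\nabla a\,|f|^2 .
\]
For $a=|\nabla\sigma|^2$ this is nonnegative, because $\sigma$ is convex. For $a=\sigma-X$ it gives, with the first bound in \eqref{bdry},
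\begin{equation}\label{Heis}
|\Im(\xi,\eta)|=\int|\nabla\sigma|^2|f|^2\ge1-\int_{r<\delta}|f|^2\ge1-Ce^{-2\delta\lambda}.
\end{equation}
Lemma \ref{virial} and \eqref{Psi} give $Q_\sigma(f)\ge-b^2X-C_0$ for some constant $C_0\ge0$. Applying \eqref{deriv} to $f$, we obtain
\begin{equation}\label{XY}
\begin{aligned}
X_\lambda&=2\|\xi\|^2,&\qquad X_t-Y&=2\Re(\xi,\lambda\eta+G_0),\\
Y_\lambda&=2\Re(\eta,\xi),&\qquad Y_t+b^2X&\ge2\Re(\eta,\lambda\eta+G_0)-C_0 .
\end{aligned}
\end{equation}

\emph{Step 2: coordinates on the quadrant.} Let
\[
z=\lambda e(t),\qquad e(t)=\frac{\big(\sin b(T-t),\ \sin bt\big)}{\sin bT}.
\]
Then $e(0)=(1,0)$, $e(T)=(0,1)$, $\ddot e=-b^2e$ and $\det(e,\dot e)=1/T_b$. So $(\lambda,t)\in(0,\infty)\times[0,T]$ are coordinates on $[0,\infty)^2\setminus\{0\}$. Here $\lambda$ is comparable to $|z|$, and $t$ is an increasing function of the polar angle of $z$.

Write a constant vector $\nu\in\R^2$ as $\nu=\nu_1(t)e+\nu_2(t)\dot e$. Then
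\[
\dot\nu_1=b^2\nu_2,\qquad\dot\nu_2=-\nu_1,\qquad\partial_\nu=\nu_1\partial_\lambda+\frac{\nu_2}\lambda\partial_t .
\]
Let $C_1=(C_0+M_0^2)/b^2$ and define, as functions of $z$,
\[
\widetilde\Phi=\Phi+C_1\lambda,\qquad N_\nu=\nu_1(X+C_1)+\nu_2Y,\qquad\omega_\nu=\nu_1\xi+\nu_2\eta .
\]
Almost everywhere we have
\begin{equation}\label{grad}
\partial_\nu\widetilde\Phi=N_\nu+E\,\partial_\nu t,
\end{equation}
and, by \eqref{XY},
\begin{equation}\label{mono}
\begin{aligned}
\partial_\nu N_\nu&=\nu_1(\nu_1X_\lambda+\nu_2Y_\lambda)+\frac{\nu_2}\lambda\Big(\nu_1(X_t-Y)+\nu_2(Y_t+b^2X+b^2C_1)\Big)\\
&\ge2\|\omega_\nu\|^2+\frac{2\nu_2}\lambda\Re(\omega_\nu,G_0)+\frac{M_0^2\nu_2^2}\lambda\ \ge\ \Big(2-\frac1\lambda\Big)\|\omega_\nu\|^2 .
\end{aligned}
\end{equation}
For two vectors $\nu,\tilde\nu$ we have Heisenberg's inequality
\[
\|\omega_\nu\|^2+\|\omega_{\tilde\nu}\|^2\ge2|\Im(\omega_\nu,\omega_{\tilde\nu})|=2T_b|\det(\nu,\tilde\nu)|\,|\Im(\xi,\eta)| .
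\]
Together with \eqref{Heis} and \eqref{mono}, it gives
\begin{equation}\label{two}
\partial_\nu N_\nu+\partial_{\tilde\nu}N_{\tilde\nu}\ge(4-C/\lambda)\,T_b\,|\det(\nu,\tilde\nu)| .
\end{equation}

Along a segment in the direction $\nu$, the function $N_\nu$ is nondecreasing by \eqref{mono}, and $t$ is monotone. So by \eqref{grad}, $\widetilde\Phi$ differs on the segment from a convex function by at most $M_0T$. This argument applies to almost every segment. By continuity,
\begin{equation}\label{almost}
\widetilde\Phi(\theta z+(1-\theta)\tilde z)\le\theta\widetilde\Phi(z)+(1-\theta)\widetilde\Phi(\tilde z)+2M_0T
\end{equation}
for every segment $[z,\tilde z]$ of the closed quadrant on which $1<\lambda<R$.

\emph{Step 3: the scaling limit.} Let $L_R=\operatorname{diag}(R^{1/q},R^{1/p})$, so that $\det L_R=R$. Put
\[
U_R(z)=R^{-1}\widetilde\Phi(L_Rz).
\]
A compact subset of $[0,\infty)^2\setminus\{0\}$ is mapped by $L_R$ into a region $cR^{1/q}\le\lambda\le CR^{1/p}$. For large $R$ this region lies in $1<\lambda<R$.

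Apply \eqref{almost} to the image under $L_R$ of the segment from $(z_1/\theta,0)$ to $(0,z_2/(1-\theta))$, and use \eqref{bdry}. We find that, for each $\theta$, $U_R$ satisfies \eqref{MA2} up to errors that tend to $0$ locally uniformly. In particular, along some sequence $R\to\infty$, $U_R$ converges weak-$*$ in $L^\infty$ on compact subsets of $(0,\infty)^2$. For each $\theta$, the limit $U$ satisfies \eqref{MA2} almost everywhere.

By \eqref{grad} and $|\partial_\nu t|\le C|\nu|/\lambda$,
\[
\partial_\nu U_R=R^{-1}N_{L_R\nu}\circ L_R+O(R^{1/p-1})
\]
locally uniformly. Hence $\partial_\nu^2U$ is the limit, in distributions, of $R^{-1}(\partial_{L_R\nu}N_{L_R\nu})\circ L_R$. Now \eqref{MA1} follows from \eqref{two} and $\det(L_R\nu,L_R\tilde\nu)=R\det(\nu,\tilde\nu)$. Taking $\tilde\nu=\nu$ shows that $U$ has a convex, hence continuous, representative. This representative satisfies \eqref{MA2} everywhere.
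\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:PL}

Let $U$ be as in Proposition \ref{MA} and put $\kappa=2T_b$. On the upper half-plane define
\[
\mathfrak h(s+iy)=\inf_{x>0}\big(U(x,y)-\kappa sx\big)\in[-\infty,\infty),\qquad s\in\R,\ y>0 .
\]
Since $U\ge0$, we have $\mathfrak h\ge0$ for $s\le0$. In particular $\mathfrak h\not\equiv-\infty$.

\emph{The function $\mathfrak h$ is subharmonic.} Let $0\le\varphi\in C_c^\infty((0,1)^2)$ have integral $1$. For $\tau>0$ and $0<\eps\le1$ put
\[
\widetilde U(x,y)=\int U\big((x,y)+\eps z\big)\varphi(z)\,dz+\tau\Big(x^2+\frac1x\Big).
\]
This function is smooth and convex on $(0,\infty)^2$, and it satisfies \eqref{MA1}. Let $d_1,d_2\ge0$ be the eigenvalues of its Hessian at a point. Taking for $\nu,\tilde\nu$ orthogonal eigenvectors of lengths $l$ and $1/l$, we get $d_1l^2+d_2l^{-2}\ge2\kappa$ for all $l>0$. Thus $\det\nabla^2\widetilde U\ge\kappa^2$.

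Define $\tilde{\mathfrak h}$ from $\widetilde U$ as $\mathfrak h$ was defined from $U$. The infimum is attained at the unique solution $x(s,y)$ of $\widetilde U_x=\kappa s$. Implicit differentiation gives
\[
\tilde{\mathfrak h}_{ss}=-\frac{\kappa^2}{\widetilde U_{xx}},\qquad\tilde{\mathfrak h}_{yy}=\frac{\det\nabla^2\widetilde U}{\widetilde U_{xx}} .
\]
So $\tilde{\mathfrak h}$ is subharmonic. For fixed $\tau$, and $(s,y)$ in a compact set, the minimizers stay in a compact subset of $(0,\infty)$. Hence $\tilde{\mathfrak h}$ converges locally uniformly as $\eps\to0$. The limits are subharmonic, and they decrease to $\mathfrak h$ as $\tau\downarrow0$. This proves the claim.

\emph{Upper bounds.} Put $a_0=(\kappa\alpha)^p/p$ and $b_0=1/(p\beta^p)$. Inserting \eqref{MA2} and minimizing in $x$ gives
\[
\mathfrak h(s+iy)\le-\theta a_0\max(s,0)^p+(1-\theta)^{1-p}b_0y^p,\qquad0<\theta<1 .
\]
Letting $\theta\to0$, or letting first $y\to0$ and then $\theta\to1$, we get
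\begin{equation}\label{hb}
\mathfrak h(s+iy)\le b_0y^p,\qquad\limsup_{\zeta\to s}\mathfrak h(\zeta)\le-a_0s^p\quad(s\ge0).
\end{equation}

\emph{Conclusion.} We use the Phragm\'en--Lindel\"of principle \cite[\S2.3]{R}: a subharmonic function in a sector of opening less than $\pi/p$ is nonpositive if it is at most $C(1+|\zeta|^p)$ and has nonpositive upper limits at the finite boundary points. Let $0<\omega_0<\pi/p$. By \eqref{hb} and this principle,
\[
\mathfrak h(re^{i\omega})\le r^p\,\frac{b_0\sin^p\omega_0\,\sin(p\omega)-a_0\sin\big(p(\omega_0-\omega)\big)}{\sin(p\omega_0)},\qquad0<\omega<\omega_0 ,
\]
because the right side is harmonic and equals the bounds in \eqref{hb} on the two sides of the sector.

Let $\omega_0\uparrow\pi/p$. The denominator tends to $0^+$, and the numerator tends to
\[
\big(b_0\sin^p(\pi/p)-a_0\big)\sin(p\omega).
\]
This is negative, by \eqref{threshold}. So $\mathfrak h=-\infty$ on the open sector $0<\omega<\pi/p$. That is impossible for a subharmonic function on the half-plane which is not identically $-\infty$. Hence $u\equiv0$. \qed

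\section{Proof of Theorem \ref{sharp}}\label{s:ex}

Increasing $\alpha$, we may assume $2T_b\alpha\beta=\sin(\pi/p)$. Steps 1--3 treat the case $b=0$.

\emph{Step 1: a free wave that decays on a half-line.} We construct a solution $v\in C^\infty([0,T];\mathcal S(\R))$ of $iv_t+v_{xx}=0$ such that, for all $j\ge0$ and $x\ge0$,
\begin{equation}\label{half}
|\partial_x^jv(x,0)|\le C_je^{-\alpha^px^p/p-x^{p-1}},\qquad|\partial_x^jv(x,T)|\le C_je^{-\beta^qx^q/q-x},
\end{equation}
and such that
\begin{equation}\label{nonzero}
v_x(0,t)\ne0\qquad(0\le t\le T).
\end{equation}
As in the classical examples for Morgan's theorem, we start from an analytic function of order $p$. Put
\[
b_*=\frac1{p(2T\beta)^p}=\frac{\alpha^p}{p\sin^p(\pi/p)} .
\]
For $z=re^{-i\omega}$ with $0\le\omega\le\pi$, let $\phi(z)=-ib_*\sin^{p-1}(\pi/p)\,e^{-i\pi/p}z^p$. Then
\[
\Re\phi(z)=-b_*\sin^{p-1}(\pi/p)\,r^p\sin(p\omega+\pi/p).
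\]
Thus $\Re\phi(x)=-\alpha^px^p/p$ for $x>0$. Since $2<p+1/p<3$, we have $\Re\phi\le-c|z|^p$ in sectors adjoining both real half-axes. Moreover,
\begin{equation}\label{phi}
\Re\phi(z)\le b_*|\Im z|^p .
\end{equation}
Indeed, $\Re\phi>0$ exactly when $\tilde\omega=p\omega+\pi/p-\pi$ lies in $(0,\pi)$. There the logarithmic derivative of $\sin\tilde\omega/\sin^p\omega$ is $p(\cot\tilde\omega-\cot\omega)$. So this ratio is largest at $\omega=\tilde\omega=\pi/p$, where \eqref{phi} is an equality.

For a large constant $d$, put
\[
g(z)=\exp\big(\phi(z+d-i)-idz\big),\qquad\Im z<1 .
\]
On $\R$ the function $g$ is real analytic, and all its derivatives are $O(e^{-c|x|^p})$. With $C$ independent of $d$,
\[
\log|g(x)|\le-\alpha^p(x+d)^p/p+C(x+d)^{p-1}\qquad(x\ge0),
\]
and differentiation costs only polynomial factors. In $\hat g(\xi)=\int g(x)e^{-ix\xi}dx$, move the contour to $\Im z=1-y$, where $y\ge1$. By \eqref{phi} and the decay in the two sectors,
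\[
|\hat g^{(j)}(\xi)|\le C_{j,d}\,y^{j+1}\exp\big(b_*y^p-(y-1)(\xi+d)\big).
\]
For large $\xi$ choose $y=(2T\beta)^q(\xi+d)^{q-1}$. The exponent becomes $-(2T\beta)^q(\xi+d)^q/q+\xi+d$.

Let $v$ be the free solution with $v(x,0)=e^{-ix^2/4T}g(x)$. Then
\[
v(x,T)=(4\pi iT)^{-1/2}e^{ix^2/4T}\,\hat g(x/2T).
\]
We have $(x+d)^p\ge x^p+pdx^{p-1}$ and $(\xi+d)^q\ge\xi^q+qd\xi^{q-1}$, with $q\ge2$. So \eqref{half} holds once $d$ is large.

It remains to arrange \eqref{nonzero}. By the formula for the free propagator, $v(\cdot,t)$ is real analytic for every $t$. It is not constant, being a nonzero Schwartz function. By compactness there is $J$ such that the vector $\mathbf v(t)=(\partial_x^jv(0,t))_{1\le j\le J}$ never vanishes on $[0,T]$. The set
\[
\{(t,c)\in[0,T]\times\C^J:c\cdot\mathbf v(t)=0\}
\]
is then a smooth manifold with boundary, of real dimension $2J-1$. So its projection to $\C^J$ has measure zero. Choose $c$ outside this projection, and replace $v$ by $\sum_jc_j\partial_x^{j-1}v$. This preserves \eqref{half} and gives \eqref{nonzero}.

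\emph{Step 2: radial free waves on $\R^n\setminus\{0\}$.} For $r>0$ and $k\ge1$ put
\[
v_1=\partial_rv,\qquad v_{2k+1}=(-r^{-1}\partial_r)^kv,\qquad v_{2k}(r,t)=\int_\R v_{2k+1}\big(\sqrt{r^2+s^2},t\big)\,ds .
\]
The operator $r^{-1}\partial_r$ intertwines the radial Laplacians in dimensions $n$ and $n+2$. Integrating out one coordinate lowers the dimension by one. So $v_n(|x|,t)$ solves the free equation on $\R^n\setminus\{0\}$, and it decreases rapidly at infinity with all its derivatives.

By \eqref{half}, $v_n$ satisfies \eqref{decay} outside any ball about the origin. For even $n$ we use here that $(r^2+s^2)^{l/2}\ge\frac12(r^l+|s|^l)$, for $l=p-1$ and $l=1$.

As $r\to0$ we have, uniformly in $t$ and with constants $d_k>0$,
\[
v_{2k+1}=-d_kr^{1-2k}\big(v_x(0,t)+O(r)\big),\qquad v_{2k}=-d_k\big(v_x(0,t)+o(1)\big)\int_{-1}^1(r^2+s^2)^{\frac12-k}ds .
\]
The second formula follows from the first, because the last integral diverges as $r\to0$ while its part away from $s=0$ stays bounded. By \eqref{nonzero}, for each $n\ge1$ and all small $r_0$, the function $v_n$ has no zeros in $(0,r_0]\times[0,T]$. Write $v_n=|v_n|e^{i\Sigma_0}$ there, with $\Sigma_0$ smooth and real.

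\emph{Step 3: filling in the ball.} We make the potential real by solving the continuity equation, as Fu and Sun \cite{FS} do for $p=2$. Choose a smooth function $\varrho(r,t)$ on $[0,\infty)\times[0,T]$ such that
\begin{itemize}
\item $\varrho=|v_n|^2$ for $r\ge r_0/2$;
\item $\varrho>0$ for $r\le r_0$, and $\varrho$ is independent of $r$ near $r=0$;
\item $\int_0^\infty\varrho\,r^{n-1}dr$ is independent of $t$.
\end{itemize}
The last property is obtained by adding a suitable positive, $t$-dependent multiple of a bump function supported in $(0,r_0/2)$. Define $\Sigma$ for $r\le r_0$ by
\[
2r^{n-1}\varrho\,\partial_r\Sigma=-\int_0^r\varrho_t(s,t)\,s^{n-1}ds,\qquad\Sigma(r_0,t)=\Sigma_0(r_0,t).
\]
For $r_0/2\le r\le r_0$, the right side of the first equation equals $\int_r^\infty\partial_t|v_n|^2s^{n-1}ds$. By the free equation this is $2r^{n-1}|v_n|^2\partial_r\Sigma_0$. So $\Sigma=\Sigma_0$ there. Near $r=0$ we have $\partial_r\Sigma=-r\varrho_t/(2n\varrho)$, so $\Sigma(|x|,t)$ is smooth.

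Let $u=\sqrt\varrho\,e^{i\Sigma}$ for $|x|\le r_0$, and $u=v_n$ for $|x|\ge r_0/2$. In the ball we have $\varrho_t+2\operatorname{div}(\varrho\nabla\Sigma)=0$, and therefore
\[
iu_t+\Delta u=Vu,\qquad V=-\Sigma_t-|\nabla\Sigma|^2+\frac{\Delta\sqrt\varrho}{\sqrt\varrho}.
\]
This $V$ is real and smooth, and it vanishes for $r_0/2\le|x|\le r_0$. Extend it by zero. Since $r_0$ is arbitrarily small, the theorem is proved for $b=0$.

\emph{Step 4: uniform fields.} Let $b>0$. On radial functions, $\Delta_A=\Delta-b^2|x|^2/4$. Put
\[
\mu(t)=\cos\big(b(t-T/2)\big),\qquad\mu_0=\cos(bT/2),\qquad\tau(t)=\int_0^t\mu^{-2}.
\]
Then $\tau(T)=T_b/\mu_0^2$, so $2\tau(T)(\mu_0\alpha)(\mu_0\beta)=\sin(\pi/p)$. Let $(\tilde u,\tilde V)$ be the radial example of Step 3 for the parameters $\tau(T)$, $\mu_0\alpha$ and $\mu_0\beta$. Its lens transform
\[
u(x,t)=\mu^{-n/2}e^{i\dot\mu|x|^2/(4\mu)}\,\tilde u(x/\mu,\tau(t))
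\]
satisfies
\[
iu_t+\Delta u=\Big(-\frac{\ddot\mu}{4\mu}|x|^2+\mu^{-2}\tilde V(x/\mu,\tau)\Big)u .
\]
Since $\ddot\mu=-b^2\mu$, this is \eqref{eq} with $W=0$ and $V=\mu^{-2}\tilde V(x/\mu,\tau)$. Since $\mu(0)=\mu(T)=\mu_0$, the function $u$ satisfies \eqref{decay}. \qed

\medskip
The restriction $bT<\pi$ in Theorem \ref{main} is natural. For the uniform field with $V=W=0$, every radial solution returns to its initial value, up to a phase, at time $\pi/b$. So at $T=\pi/b$ both $u(0)$ and $u(T)$ can have compact support.

\end{document}
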